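\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1.\ \ }}{\quad$\blacksquare$\par\medskip}

\begin{document}

\title{\textbf{Skew-product decompositions of symmetric stochastic differential equations at singular orbits}}
\author{Claude}
\date{Autonomous unpublished manuscript}
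\maketitle

\begin{abstract}
L\'azaro-Cam\'{\i} and Ortega proved that a stochastic differential equation invariant under a proper group action is a skew-product in a slice chart around every point of principal orbit type. We show that this can fail at other points, and we give a necessary and sufficient condition for it to hold at an arbitrary point of an arbitrary proper action. For compact groups, and more generally for groups with compact Levi factor, the condition is algebraic: the slice representation has to extend to a homomorphism defined on an explicit larger Lie algebra, with one adjustment due to the octonions. For general groups we obtain an algebraic condition when the slice representation has finite generic isotropy modulo its kernel. This determines exactly the orbit types, and the Lie groups, for which the decomposition exists with no hypothesis on the point. Along the zero section of $TS^n$ it exists for all $SO(n+1)$-invariant equations if and only if $n=1$, $3$, or $7$.
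\end{abstract}

\section{Introduction}

A symmetry often allows one to solve a differential equation in two stages. One first solves an autonomous equation for the motion across the group orbits, and then uses its solution to drive an equation for the motion along them. Coordinates in which this is possible give a \emph{skew-product decomposition} of the equation.

L\'azaro-Cam\'{\i} and Ortega~\cite{lo} developed this strategy for Stratonovich equations that are invariant under a proper action of a Lie group $G$. Building on the tangent-normal decomposition of Krupa~\cite{krupa} and Field~\cite{field}, they proved~\cite[Theorem 4.7(v)]{lo} that such an equation is a skew-product in a chart given by the Slice Theorem at a point $m$, provided that every point of the slice has the same isotropy group as $m$. This hypothesis says that the orbit of $m$ is principal. It excludes precisely the points at which different orbit types meet.

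The other decompositions that we know of need a similar regularity. Elworthy, Le Jan, and Li~\cite{ell} treat equivariant diffusions on principal bundles. Liao's radial-angular decomposition~\cite{liao}, reexamined in~\cite{ehw}, uses a transversal with constant isotropy. The triangular forms of~\cite{dmu,admu} use regular solvable algebras of symmetries. At a singular orbit one can always lift the equation to a skew-product on the product of the whole group with a slice (see~\cite{fssw}, \cite[Theorem 4.7(iv)]{lo}, and also~\cite{lerman}), but this adds $\dim G_m$ variables and does not decompose the original equation.

In this paper we determine when the conclusion of~\cite[Theorem 4.7(v)]{lo} holds without its hypothesis. Two phenomena appear that are absent at principal orbits:
\begin{description}
\item[(i)] The decomposition may not exist. Although the problem is local, its solutions extend to a whole simply connected Lie group, and so they are subject to topological obstructions.
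\item[(ii)] The obvious way of producing a decomposition is to apply the theory for free actions to a local subgroup complementary to $G_m$. There are decompositions that do not arise in this way, and one of them comes from the parallelism of $S^7$ found by Cartan and Schouten~\cite{cs}.
\end{description}

Section~\ref{s:main} contains the definitions and the main result, Theorem~\ref{main}. In Section~\ref{s:reduction} we reduce the problem to a differential equation on a Lie group, and in Section~\ref{s:global} we prove that the local solutions of that equation are analytic and global. This gives an exact criterion at every point of every proper action. Section~\ref{s:algebraic} turns the criterion into a Lie algebraic one in two situations: at all points when $G$ has compact Levi factor, and for all $G$ when the slice representation has finite generic isotropy modulo its kernel. The first of these uses Scheerer's classification~\cite{scheerer} of the compact homogeneous spaces with a global section. Outside these two situations we have not been able to make the criterion algebraic. In Section~\ref{s:groups} we find all the orbit types and all the Lie groups for which the hypothesis of~\cite{lo} can simply be dropped. Section~\ref{s:examples} presents examples.

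\section{Slice charts and splitting points}\label{s:main}

Let $G$ be a Lie group that acts properly on a manifold $M$. A Stratonovich operator from a manifold $N$ to $M$ is a smooth family of linear maps $S(x,z):T_xN\to T_zM$. Together with an $N$-valued semimartingale $X$, it defines the equation $\delta\Gamma=S(X,\Gamma)\delta X$. The operator is {\bfi invariant} if all the vector fields $z\mapsto S(x,z)v$, $v\in T_xN$, are $G$-invariant.

Let $F$ be a diffeomorphism of a product $V\times\Sigma$ onto an open subset of $M$. We say that $S$ {\bfi splits} in $F$ if the $\Sigma$-component of $S$ in this chart does not depend on the point of $V$. This is the skew-product decomposition of~\cite[Definition 4.1]{lo}. It means that each of the vector fields above is projectable onto $\Sigma$. In that case the solutions are, until they leave the chart, the processes $\Gamma=F(u,z)$ with
\[
\delta z=S_2(X,z)\,\delta X,\qquad \delta u=S_1(X,u,z)\,\delta X,
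\]
where $S_1$ and $S_2$ are the two components of $S$.

\begin{definition}
Let $m\in M$ and $H:=G_m$. A {\bfi slice chart} at $m$ is a chart $F(u,z)=\sigma(u)\cdot z$ on $V\times\Sigma$, where $\Sigma$ is a slice at $m$, $V$ is a neighborhood of $eH$ in $G/H$, and $\sigma:V\to G$ is a local section with $\sigma(eH)=e$. We call $m$ a {\bfi splitting point} if every invariant Stratonovich operator splits in some slice chart at $m$.
\end{definition}

These are the charts used in~\cite{lo}, whose theorem says that the points of principal orbits are splitting points. Notice that the slice and the section may depend on the operator.

We now introduce the algebraic data attached to $m$. The standard facts on proper actions that we use are in~\cite{dk}. Let $\rho:H\to O(W)$ be the slice representation on $W:=T_mM/\f g\cdot m$, endowed with an invariant inner product. Let $C$ be the identity component of $\rho(H)$ and $\f c\subset\f{so}(W)$ its Lie algebra. Everything below is trivial if $W=0$, so we assume $W\ne0$ and fix a principal $H$-orbit $\cO\subset W\setminus\{0\}$. For $w\in\cO$ the isotropy group $H_w$ acts trivially on $(\f c w)^\perp$. Hence
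\begin{equation}\label{faithful}
\text{an element of $C$ (of $\f c$) that fixes (annihilates) $w$ and all of $\f c w$ is trivial.}
\end{equation}
In particular, the isotropy algebra $\f c_w$ contains no nonzero ideal of $\f c$. All the points of $\cO$ are principal for $C$, so the algebras $\f c_w$ are conjugate under $C$.

Let $\f g_1\subset\f g$ be the subalgebra generated by $\f h$ and the fixed point spaces $\f g^{H_w}$, $w\in\cO$. The group $\ker\rho$ acts trivially on these spaces. Its Lie algebra $\f h_0$ is therefore an ideal of $\f g_1$, and we set
\[
\f q:=\f g_1/\f h_0\ \supset\ \f h/\f h_0=\f c,\qquad \f n_w:=\f q^{H_w}\quad(w\in\cO).
\]
By compactness, $\f n_w$ is the image of $\f g^{H_w}$, so $\f c$ and the spaces $\f n_w$ generate $\f q$. Since $\ker\rho$ fixes these generators, the adjoint action of $H$ induces an action of $\rho(H)$ on $\f q$, which we denote by $\Ad$. It satisfies $\Ad_a\f n_w=\f n_{aw}$.

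\begin{definition}
A simple ideal $\f c_i$ of $\f c$ is {\bfi octonionic} if $\f c_i\cong\f{so}(7)$ and $\f c_i\cap\f c_w\cong\f{so}(6)$ for $w\in\cO$. We denote by $\f c^+\supset\f c$ the Lie algebra obtained from $\f c$ by enlarging each octonionic ideal from $\f{so}(7)$ to $\f{so}(8)$.
\end{definition}

For instance, an ideal $\f{so}(7)$ is octonionic if it acts on $W$ as the sum of $\R^7$ and a trivial module.

Let $Q$ be the simply connected Lie group with Lie algebra $\f q$. We write $\zeta^L$ for the left-invariant vector field with value $\zeta$ at the identity. Given a smooth map $A$ from an open subset of $Q$ to $C$, we define linear maps $\Theta_g:\f q\to\f c$ by
\begin{equation}\label{theta}
(\zeta^LA)(g)=\Theta_g(\Ad_{A(g)}\zeta)\,A(g),\qquad\zeta\in\f q.
\end{equation}

\begin{definition}
A smooth map $A$ from a connected open subset of $Q$ to $C$ is a {\bfi splitting map} if
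\begin{equation}\label{eqs}
\Theta_g|_{\f c}=\mathrm{id},\qquad\text{and $\Theta_g(\xi)w$ is independent of $g$ for all $w\in\cO$ and $\xi\in\f n_w$.}
\end{equation}
\end{definition}

The first condition says that $A(g\exp\eta)=A(g)\exp\eta$ for small $\eta\in\f c$, and it implies that $\Theta_{g\exp\eta}=\Theta_g$. If $A$ is a splitting map then so is $aA$ for any $a\in C$. We will therefore normalize $A(e)=1$ when convenient.

\begin{theorem}[Splitting Theorem]\label{main}
Let $G$ act properly on $M$ and let $m\in M$ be arbitrary.
\begin{description}
\item[(i)] There is an invariant Stratonovich operator $S_*$ from $\R^2$ to $M$, given by two vector fields, such that the following statements are equivalent:
\begin{description}
\item[(a)] $m$ is a splitting point.
\item[(b)] $S_*$ splits in some slice chart at $m$.
\item[(c)] There is a splitting map on a neighborhood of the identity in $Q$.
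\item[(d)] There is an analytic splitting map defined on all of $Q$.
\item[(e)] There is one slice chart at $m$ in which all invariant operators split.
\end{description}
\item[(ii)] Each of the following conditions implies that $m$ is a splitting point:
\begin{description}
\item[(C)] $\f q=\f l\oplus\f c$ as a vector space, for some subalgebra $\f l\subset\f q$.
\item[(H)] The inclusion $\f c\hookrightarrow\f c^+$ extends to a Lie algebra homomorphism $\f q\to\f c^+$.
\end{description}
\item[(iii)] If $\f c_w=0$ for $w\in\cO$, then $m$ is a splitting point if and only if {\bf (C)} holds. This applies in particular whenever $\f h$ is abelian.
\item[(iv)] If $\f q$ has compact Levi factor, then $m$ is a splitting point if and only if {\bf (H)} holds. This applies at every point of $M$ if $\f g$ has compact Levi factor, for instance if $G$ is compact, solvable, or a group of Euclidean motions.
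\end{description}
\end{theorem}

\begin{remark}\normalfont
The hypothesis of~\cite[Theorem 4.7(v)]{lo} is that $\rho$ is trivial. Then $\f c=0$ and both conditions in {\bf (ii)} hold. The same happens at exceptional orbits, and at all the points of a locally free proper action.
\end{remark}

\section{Reduction to an equation on a Lie group}\label{s:reduction}

By the Slice Theorem we may identify an invariant neighborhood of $G\cdot m$ with $G\times_HW$, where $[gh,w]=[g,hw]$ and $m=[e,0]$. If $\xi:W\to\f g$ and $f:W\to W$ are smooth and $H$-equivariant, the vector field $(\xi(w)^L,f(w))$ on $G\times W$ descends to an invariant vector field $Y_{\xi,f}$ on $G\times_HW$. Every invariant vector field has this form, with $\xi$ valued in an invariant complement of $\f h$. Equivariance gives $\xi(w)\in\f g^{H_w}$.

We first construct $S_*$. Choose finitely many homogeneous equivariant polynomial maps $\xi_i:W\to\f g$ and $f_i:W\to W$ whose values at one point $w\in\cO$, and hence at every such point, span $\f g^{H_w}$ and $W^{H_w}$. They exist because, for any $H_w$-fixed vector $v$, the map $hw\mapsto hv$ on $\cO$ can be uniformly approximated by polynomial maps, which can then be averaged over $H$. Choose also homogeneous generators $q_i$ of the invariant polynomials on $W$, with $q_1=|w|^2$. The fields
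\[
Y_{\xi_i,0},\qquad Y_{0,f_i},\qquad Y_{0,q_i\cdot\mathrm{id}}
\]
are eigenvectors of $\ad E$, where $E:=Y_{0,\mathrm{id}}$ is the Euler field. Multiply each of them, except $Y_{0,q_1\cdot\mathrm{id}}$, by a power of $|w|^2$ so that the eigenvalues become distinct, and call the resulting fields $Y_1,\dots,Y_s$. Near $G\cdot m$ we set
\[
S_*(x,z)(v_1,v_2):=v_1E(z)+v_2\,(Y_1+\dots+Y_s)(z),
\]
and we extend $S_*$ to $M$ with an invariant cutoff function.

By a {\bfi product chart} at $m$ we mean any diffeomorphism of a product $V\times\Sigma$ onto a neighborhood of $m$ that maps the fiber $V\times\{z\}$ through $m$ onto an open subset of $G\cdot m$. Slice charts are product charts.

\begin{lemma}\label{linearize}
Suppose that $S_*$ splits in a product chart at $m$. Suppose also that the chart is a slice chart, or that $H_w=\ker\rho$ for $w\in\cO$, or that $C=SO(W)$. Then there is a splitting map near the identity of $Q$.
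\end{lemma}

\begin{pf}
Let $p$ be the projection of the chart onto $\Sigma$. Using coordinates on $\Sigma$, we may assume that $p$ takes values in $W$, that it vanishes on the orbit near $m$, and that the derivative of $w\mapsto p[e,w]$ at $0$ is the identity. The $p$-projectable vector fields form a Lie algebra that contains $E$ and $\sum Y_j$. Since the eigenvalues are distinct, it contains every $Y_j$.

For $g\in G$ near $e$, let $A(g)\in GL(W)$ be the derivative of $w\mapsto p[g,w]$ at $0$. Then $A(e)=1$ and $A(gh)=A(g)\rho(h)$. As $\varepsilon\to0$,
\[
p_\varepsilon[g,w]:=\varepsilon^{-1}p[g,\varepsilon w]\ \longrightarrow\ p_0[g,w]:=A(g)w
\]
with all derivatives, on a fixed neighborhood of $m$. The dilation $[g,w]\mapsto[g,\varepsilon w]$ multiplies $Y_j$ by a constant, so $Y_j$ is $p_\varepsilon$-projectable. The projected fields can be read on the fiber $[e,W]$, where $p_\varepsilon$ tends to the identity, so they converge. Hence every $Y_j$ is $p_0$-projectable.

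We claim that $A$ takes values in $C$ near $e$. For a slice chart, $p(\sigma(u)\cdot z)=p(z)$ for $z\in\Sigma$. This gives $A(\sigma(u))=1$, and the claim follows. For a general chart, if $f$ is homogeneous and $Y_{0,f}$ is $p_0$-projectable, then $A(g)f(w)=f(A(g)w)$. Taking $f=q_1\cdot\mathrm{id}$ shows that $A(g)$ is orthogonal. This settles the case $C=SO(W)$, and it allows us to ignore the powers of $|w|^2$ from now on. Taking $f=q_i\cdot\mathrm{id}$ shows that $A(g)$ preserves every $H$-orbit. Fix $w\in\cO$ and write $A(g)w=hw$ with $h\in H$. Then $A(g)f_i(w)=f_i(hw)=hf_i(w)$. If $H_w=\ker\rho$, the vectors $f_i(w)$ span $W$ and so $A(g)=\rho(h)$. The claim follows by continuity.

The restriction of $A$ to the local subgroup with Lie algebra $\f g_1$ is constant along $\f h_0$. It therefore descends to a neighborhood of the identity in $Q$, where it satisfies $\Theta_g|_{\f c}=\mathrm{id}$. Projectability of $Y_{\xi_i,0}$ says that $(\xi_i(w)^LA)(g)w$ depends only on $A(g)w$, and by homogeneity this holds for all $w$. Replacing $w$ by $A(g)^{-1}w$, we find that $\Theta_g(\xi_i(w))w$ is independent of $g$ for $w\in\cO$. As the classes of the $\xi_i(w)$ span $\f n_w$, this is~(\ref{eqs}).
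\end{pf}

\begin{pf}[Proof of the equivalence of (a), (b), (c), and (e)]
Clearly {\bf (e)} implies {\bf (a)} and {\bf (a)} implies {\bf (b)}. By Lemma~\ref{linearize}, {\bf (b)} implies {\bf (c)}.

Assume {\bf (c)}, with $A(e)=1$. Pull $A$ back to the local subgroup $G_1$ with Lie algebra $\f g_1$. Extend it to a neighborhood of $e$ in $G$ by $A(\exp(x)g_1):=A(g_1)$, where $x$ lies in a linear complement of $\f g_1$. Then $A(gh)=A(g)\rho(h)$ for $h\in H$ near $e$. Multiplying any local section of $G\to G/H$ on the right by a suitable $H$-valued function, we obtain a section $\sigma$ with $\sigma(eH)=e$ and $A\circ\sigma=1$. In the slice chart $(u,w)\mapsto[\sigma(u),w]$ the projection onto $W$ is $[g,w]\mapsto A(g)w$, so the $W$-component of $Y_{\xi,f}$ is
\begin{equation}\label{component}
f(w)+(\xi(w)^LA)(\sigma(u))\,w.
\end{equation}
If $w$ lies in a principal orbit, then $H_w=H_{w'}$ for some $w'\in\cO$, and $\xi(w)\in\f g^{H_{w'}}\subset\f g_1$. By~(\ref{eqs}), the element $(\xi(w)^LA)(\sigma(u))\in\f c$ is independent of $u$ modulo $\f c_{w'}=\f c_w$. Thus~(\ref{component}) is independent of $u$ for a dense set of points $w$, and hence for all of them. This proves {\bf (e)}.
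\end{pf}

The lemma also shows that in some cases nothing is gained by allowing more general charts.

\begin{corollary}\label{anychart}
Suppose that $H_w=\ker\rho$ for $w\in\cO$, or that $C=SO(W)$. If $m$ is not a splitting point, then $S_*$ splits in no product chart at $m$.
\end{corollary}

\section{Local splitting maps are global}\label{s:global}

The equations~(\ref{eqs}) prescribe only part of the derivative of $A$, and only in some directions. Nevertheless, their solutions are very rigid. The next result completes the proof of Theorem~\ref{main}{\bf (i)}. We denote by $\f v\subset\f q$ the linear span of $\f c$ and the spaces $\f n_w$.

\begin{theorem}\label{global}
Every splitting map is analytic and extends to a splitting map $A:Q\to C$. For each $\zeta\in\f v$, the function $\zeta^LA$ is bounded on $Q$.
\end{theorem}

We will use two classical facts. The first is a form of Chow's theorem~\cite{krener}. If a set generates $\f q$ and $d=\dim\f q$, then for every $\varepsilon>0$ there are elements $\zeta_1,\dots,\zeta_d$ of that set such that
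\begin{equation}\label{chow}
(t_1,\dots,t_d)\longmapsto\exp(t_1\zeta_1)\cdots\exp(t_d\zeta_d)
\end{equation}
is a local diffeomorphism at some point with $|t|<\varepsilon$. The second is a theorem of Palais~\cite[Chapter IV]{palais}. If a finite dimensional Lie algebra of vector fields on a Hausdorff manifold is generated by complete vector fields, then it integrates to an action of the corresponding simply connected group.

\medskip

\begin{pf}[Proof of Theorem~\ref{global}]
\emph{Step 1: a transport formula.} Fix $w\in\cO$ and $\xi\in\f n_w$, and put $n_t:=\exp t\xi$. Since $C_w$ fixes $\xi$, the formula $Z(aw):=\Theta_g(\Ad_a\xi)aw$, $a\in C$, defines an analytic vector field on the compact manifold $Cw$. By~(\ref{eqs}) it does not depend on $g$. Let $\varphi_t$ be its flow. By~(\ref{theta}) we have $(\xi^LA)(g)w=Z(A(g)w)$. Therefore
\begin{equation}\label{transport0}
A(gn_t)w=\varphi_t(A(g)w)
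\end{equation}
as long as the path $gn_t$ stays in the domain of $A$. Now replace $g$ by $g\exp(s\Ad_{n_t}\eta)$, with $\eta\in\f c$. This replaces $gn_t$ by $gn_t\exp s\eta$, and differentiation at $s=0$ gives
\begin{equation}\label{transport1}
A(gn_t)\,\eta w=T\varphi_t\Big(\big((\Ad_{n_t}\eta)^LA\big)(g)\,w\Big).
\end{equation}
Define $\kappa:C\to W\times\Hom(\f c,W)$ by $\kappa(a):=(aw,\eta\mapsto a\eta w)$. This is an orbit map, and its stabilizer is trivial by~(\ref{faithful}). It is thus an analytic embedding with compact image. Formulas~(\ref{transport0}) and~(\ref{transport1}) say that
\begin{equation}\label{transport}
\kappa(A(gn_t))=\Psi(t,j^1_gA).
\end{equation}
Here jets are expressed through left-invariant derivatives, and $\Psi$ is an analytic map defined for \emph{all} $t\in\R$ and all $1$-jets.

\emph{Step 2: analyticity.} Differentiating~(\ref{transport}) with respect to $g$, and using an analytic left inverse of $\kappa$ near its image, we see that $j^k_{gn_t}A$ is an analytic function of $t$ and $j^{k+1}_gA$. The same holds for $n_t=\exp t\eta$ with $\eta\in\f c$, because $A(gn_t)=A(g)\exp t\eta$. Let $\zeta_1,\dots,\zeta_d$ belong to $\f c$ or to the spaces $\f n_w$. Iterating, we find that $A(g\exp(t_1\zeta_1)\cdots\exp(t_d\zeta_d))$ is an analytic function of $(t_1,\dots,t_d)$, as long as the corresponding broken path stays in the domain. By Chow's theorem, every point of the domain has analytic coordinates of this form. Hence $A$ is analytic.

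\emph{Step 3: extension.} Let $\mathcal G\to Q$ be the \'etal\'e space of germs of splitting maps. It is Hausdorff by Step 2. The left-invariant vector fields of $Q$ lift to a Lie algebra of vector fields on $\mathcal G$. We show that the lift of $\xi\in\f n_w$ is complete.

Represent a germ at $g_0$ by a splitting map $A$ on a connected open set $U$, and put $B(g,t):=\Psi(t,j^1_gA)$. This map is analytic on $U\times\R$ and equals $\kappa(A(gn_t))$ near $(g_0,0)$. By the identity theorem, on all of $U\times\R$ it takes values in $\kappa(C)$ and satisfies $\partial_tB=\xi^LB$, and the maps
\[
A_t:Un_t\to C,\qquad A_t(gn_t):=\kappa^{-1}(B(g,t)),
\]
satisfy the analytic differential equations~(\ref{eqs}). The relation $\partial_tB=\xi^LB$ says that $B$ is locally a function of $gn_t$. The germs of $A_t$ at $g_0n_t$ thus form a continuous curve in $\mathcal G$, which is an integral curve defined for all $t$. The lift of $\eta\in\f c$ is complete by the same argument, with $B(g,t):=\kappa(A(g)\exp t\eta)$.

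By Palais's theorem, $Q$ acts on each component of $\mathcal G$, and this action covers the right translations of $Q$. The orbit of a germ is then a global section of $\mathcal G$, which gives the required extension.

\emph{Step 4: the bound.} Let $A$ be defined on $Q$. Since $\Theta_{g\exp\eta}=\Theta_g$ for $\eta\in\f c$, every $\Theta_g$ is attained at a point where $A(g)=1$. At such a point $\Theta_g(\zeta)=(\zeta^LA)(g)$. Fix $w\in\cO$, $\xi\in\f n_w$, and $\eta\in\f c$. The left side of~(\ref{transport1}) has norm $|\eta w|$, and $(T\varphi_t)^{-1}$ is bounded on $Cw$. So, for each $t$, the vector $\Theta_g(\Ad_{n_t}\eta)w$ is bounded independently of $g$. As $[\eta,\xi]$ is a finite linear combination of the vectors $\Ad_{n_t}\eta$, the vector $\Theta_g([\eta,\xi])w$ is bounded too.

Put $b:=\Theta_g-\Theta_e$. By~(\ref{eqs}), $b(\Ad_a\xi)aw=0$ for all $a\in C$. Evaluating and differentiating at $a=1$ gives
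\[
b(\xi)w=0,\qquad b(\xi)\,\eta w=-b([\eta,\xi])w.
\]
By~(\ref{faithful}), $b(\xi)$ is bounded independently of $g$. Hence the restrictions of $\Theta_g$ to the $C$-invariant space $\f v$ are bounded, and the statement follows from~(\ref{theta}).
\end{pf}

\begin{corollary}
Suppose that $\f g_1=\f g$ and that $G/H$ is connected and simply connected. If $m$ is a splitting point, then the normal bundle of $G\cdot m$ is trivial, and all invariant operators split in one chart $G/H\times W\cong G\times_HW$ that covers a whole tube around the orbit.
\end{corollary}

\begin{pf}
Pull a global splitting map back to the universal cover $\widetilde G$ of the identity component of $G$. The stabilizer of $m$ in $\widetilde G$ is connected, so $A(gh)=A(g)\rho(h)$ for all its elements $h$. Thus $[g,w]\mapsto(gH,A(g)w)$ is a trivialization. The $W$-component of $Y_{\xi,f}$ at $(gH,w)$ is $f(w)+\Theta_g(\xi(w))w$, which is independent of $g$ by the argument that follows~(\ref{component}).
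\end{pf}

\section{The algebraic criteria}\label{s:algebraic}

\subsection{Construction of splitting maps}

\begin{pf}[Proof of Theorem~\ref{main}(ii)]
If {\bf (C)} holds, set $A(\exp\lambda\exp\eta):=\exp\eta$ for small $\lambda\in\f l$ and $\eta\in\f c$. Then $\Theta_g$ is the projection onto $\f c$ along $\f l$ for every $g$, so $A$ is a splitting map.

For {\bf (H)}, identify $\R^8$ with the octonions and $SO(7)$ with the stabilizer of $1$. Define
\[
r:SO(8)\to SO(7),\qquad r(g)v:=\overline{g(1)}\,g(v).
\]
Then $r(gh)=r(g)h$ for $h\in SO(7)$. For orthonormal octonions $x,y$ we have $\bar yx=-\bar xy$, and hence
\[
\overline{(x\cos t+y\sin t)}\,(-x\sin t+y\cos t)=\bar xy.
\]
So, for a unit imaginary octonion $v$, the vector $r(g)v$ does not change when $g$ is multiplied on the right by a rotation of the plane spanned by $1$ and $v$.

Let $\Pi:\f q\to\f c^+$ be as in {\bf (H)}. Integrate it locally, and compose it with $r$ on each enlarged factor and with the identity on the other factors. This gives a map $A$ from a neighborhood of $e$ in $Q$ to $C$, with $\Theta_g|_{\f c}=\mathrm{id}$. It suffices to check the second condition in~(\ref{eqs}) at the points where $A(g)=1$. The components of $\Theta_g$ outside the octonionic ideals are those of $\Pi$, so they are constant. Let $\f c_i$ be octonionic and let $\xi\in\f n_w$. The algebra $\f c_i\cap\f c_w\cong\f{so}(6)$ is the stabilizer in $\f{so}(7)$ of a unit imaginary octonion $v$. Since $\xi$ commutes with it, the corresponding component of $\Pi(\xi)$ generates rotations of the plane spanned by $1$ and $v$. The $\f c_i$-component of $\Theta_g(\xi)$ therefore annihilates $v$. It thus lies in $\f c_w$ and does not contribute to $\Theta_g(\xi)w$.
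\end{pf}

\subsection{Slice representations with finite generic isotropy}

For the rest of this section we assume that $m$ is a splitting point, and we fix a splitting map $A:Q\to C$ with $A(e)=1$. It is a surjective submersion. Let
\[
\f e:=\{\zeta\in\f q\mid\zeta^L\text{ is $A$-related to a vector field on }C\}.
\]
This is a subalgebra that contains $\f c$. It acts on $C$ by the related vector fields, and $\f c$ acts by the left-invariant ones. By~(\ref{theta}),
\begin{equation}\label{rigid}
\text{$\f e$ contains every $C$-invariant subspace of $\f q$ on which $\Theta_g$ is independent of $g$.}
\end{equation}

\begin{pf}[Proof of Theorem~\ref{main}(iii)]
If $\f c_w=0$, then~(\ref{eqs}) says that $\Theta_g$ is independent of $g$ on $\f v$. By~(\ref{rigid}), $\f e=\f q$. The isotropy algebra of $1\in C$ for the action of $\f e$ is then a subalgebra complementary to $\f c$, so {\bf (C)} holds. The converse is part {\bf (ii)}. If $\f h$ is abelian, $\f c_w$ is an ideal of $\f c$ and hence is zero.
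\end{pf}

\subsection{Groups with compact Levi factor}

When $\f c_w\neq0$, the maps $\Theta_g$ may vary with $g$. In this case we exploit the fact that $A$ is global. We will use the following three published results.
\begin{description}
\item[Scheerer's theorem] (a special case of the classification in~\cite{scheerer}; see also~\cite[Section 16]{ns}). Let $P$ be a compact simply connected Lie group, and let $D$ be a closed simply connected subgroup with simple Lie algebra $\f d$. If $P\to P/D$ has a continuous section, then the projection of $\f d$ to some simple ideal of the Lie algebra of $P$ is either an isomorphism or an embedding $\f{so}(7)\to\f{so}(8)$.
\item[The Ochiai--Takahashi theorem] \cite{ot}. For a left-invariant, or right-invariant, Riemannian metric on a compact connected simple Lie group, the identity component of the isometry group consists of maps $x\mapsto axb$.
\item[Mostow's theorem] \cite{mostow}. A compact group of automorphisms of a real Lie algebra preserves some Levi factor.
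\end{description}
We also recall that any two embeddings $\f{so}(7)\to\f{so}(8)$ differ by an automorphism of $\f{so}(8)$. The image has zero centralizer, and its orthogonal complement is a module $\R^7$ that generates $\f{so}(8)$.

Assume that $\f q$ has compact Levi factor. Write $\f c=\f z\oplus\f c_1\oplus\dots\oplus\f c_r$, with $\f z$ the center and the $\f c_i$ simple. The universal cover of $C$ is $\widetilde C=\f z\times C_1\times\dots\times C_r$. Let $\iota:\widetilde C\to Q$ integrate the inclusion of $\f c$. Since $Q$ is simply connected, $A$ lifts to a map
\begin{equation}\label{retraction}
\widetilde A=(A_0,A_1,\dots,A_r):Q\to\widetilde C,\qquad\widetilde A(e)=1,\qquad\widetilde A(g\,\iota(c))=\widetilde A(g)\,c.
\end{equation}
We construct the homomorphism in {\bf (H)} one ideal at a time.

\begin{lemma}\label{center}
The projection $\f c\to\f z$ extends to a homomorphism $\f q\to\f z$.
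\end{lemma}

\begin{pf}
We use the standard averaging of a bounded cocycle. By Theorem~\ref{global}, $\zeta^LA_0$ is bounded for $\zeta\in\f v$. Every $x\in Q$ is a finite product of exponentials of elements of $\f v$, so the continuous function $g\mapsto A_0(gx)-A_0(g)$ is bounded. The group $Q$ has a closed solvable normal subgroup with compact quotient, so it is amenable~\cite{greenleaf}. Let $\chi(x)\in\f z$ be the value of a right-invariant mean on this function. Then $\chi(xy)=\chi(x)+\chi(y)$. By~(\ref{chow}), $\chi$ is bounded on a nonempty open set, so it is continuous. By~(\ref{retraction}), $\chi\circ\iota$ is the projection onto $\f z$. The derivative of $\chi$ is the required homomorphism.
\end{pf}

Let $\f r$ be the radical of $\f q$, and choose an $H$-invariant Levi factor $\f s$. The normalizer of $\f s$ contains $\f c$, and it is the direct sum of $\f s$ and a solvable ideal. Hence $\f s$ contains every $\f c_i$. For an ideal $\f b$ of $\f s$ we write $P(\f b)\subset Q$ for the corresponding compact simply connected subgroup.

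Suppose that $\f c_i\cong\f{so}(7)$. Let $\f a_1,\dots,\f a_l$ be the simple ideals of $\f s$ that are isomorphic to $\f{so}(8)$ and to which $\f c_i$ projects nontrivially. Let $\f m_j\cong\R^7$ be the orthogonal complement in $\f a_j$ of the image of $\f c_i$. Put $\f m^{(i)}:=\bigoplus_j\f m_j$, and let $\pi^{(i)}:\f q\to\f m^{(i)}$ be the projection onto $\f s$ along $\f r$, followed by the orthogonal projection for the Killing form. The other ideals of $\f c$ commute with $\f c_i$. They therefore project to zero in each $\f a_j$ and act trivially on it.

\begin{lemma}\label{seven}
If $\f c_i\cong\f{so}(7)$ is not octonionic, then $\pi^{(i)}(\f n_w)\subset\f e$ for all $w\in\cO$.
\end{lemma}

\begin{pf}
Consider the $C$-module
\[
\cB:=\{b\in\Hom(\f q,\f c)\mid b(\f n_w)\subset\f c_w\text{ for all }w\in\cO\}.
\]
It contains every difference $\Theta_g-\Theta_e$. Since $\f n_w=\f q^{H_w}$, it is stable under composition on the right with $H$-equivariant endomorphisms of $\f q$. The sum $\sum_k\pi^{(k)}$ over all the ideals $\f c_k\cong\f{so}(7)$ is such an endomorphism, because $H$ permutes its terms.

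For distinct $k$, the $C$-modules $\Hom(\f m^{(k)},\f c)$ have no irreducible constituent in common. Indeed, $\f c_k$ acts nontrivially on every constituent of $\Hom(\f m^{(k)},\f c)$. If a second simple ideal acts nontrivially on it, then the constituent is the tensor product of the module $\R^7$ of $\f c_k$ with the adjoint module of that ideal. It follows that $b\circ\pi^{(i)}\in\cB$ for all $b\in\cB$.

Fix $w\in\cO$ and $\xi\in\pi^{(i)}(\f n_w)$. By what we have just seen,
\[
I:=\{b(\xi)\mid b\in\cB\}\subset\f c_w.
\]
It suffices to prove that $I=0$, for then all the elements of $\cB$ vanish on the $C$-module generated by $\xi$, and~(\ref{rigid}) applies.

The subspace $I$ is invariant under the stabilizer of $\xi$ in $\f c$, which contains every $\f c_k$ with $k\ne i$. For such $k$, the space $[\f c_k,I]$ is an ideal of $\f c$ contained in $\f c_w$, so it is zero. Thus $I\subset\f z\oplus\f c_i$. As $\f z\cap\f c_w=0$, we only need to show that the projection $I'$ of $I$ to $\f c_i$ is zero.

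Identify $\f m^{(i)}$ with $\R^7\otimes\R^l$. We may assume $\xi\neq0$ and write $\xi=\sum_{\alpha=1}^nv_\alpha\otimes e_\alpha$, with the $v_\alpha$ orthonormal and the $e_\alpha$ linearly independent. Since $\pi^{(i)}$ is $C$-equivariant, $\f c_w$ annihilates $\xi$. Hence $I'$ annihilates every $v_\alpha$. There are three cases.

If $n=7$, then $I'=0$.

If $2\le n\le6$, take $b\in\cB$ and let $b_\alpha(u)$ be the $\f c_i$-component of $b(u\otimes e_\alpha)$. The module $\cB$ is $C$-invariant, and $SO(7)$ is transitive on orthonormal $n$-frames. Therefore
\[
\sum_\alpha b_\alpha(u_\alpha)\,u_\beta=0
\]
for every orthonormal frame $(u_1,\dots,u_n)$ and every $\beta$. Changing the sign of $u_\alpha$ gives $b_\alpha(u_\alpha)u_\beta=0$ for all $\alpha$ and $\beta$. Since $n\geq2$, the vector $u_\beta$ can be $u_\alpha$ or any unit vector orthogonal to it. Hence $b_\alpha=0$ for all $\alpha$, and $I'=0$.

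If $n=1$, then $I'$ is an ideal of the stabilizer $\f{so}(6)\subset\f c_i$ of $v_1$. If it were nonzero, we would have $\f{so}(6)=[\f{so}(6),I]\subset\f c_w$. As $\f{so}(6)$ is maximal in $\f c_i$ and $\f c_i\not\subset\f c_w$, the ideal $\f c_i$ would be octonionic.
\end{pf}

\begin{lemma}\label{simple}
For each $i$ there is a simple ideal of $\f s$ onto which $\f c_i$ projects isomorphically, or else $\f c_i$ is octonionic and projects nontrivially to an ideal $\f{so}(8)$ of $\f s$.
\end{lemma}

\begin{pf}
By~(\ref{retraction}), $\iota$ embeds $C_i$ in $P(\f s)$, and $g\,\iota(C_i)\mapsto g\,\iota(A_i(g))^{-1}$ is a section of $P(\f s)\to P(\f s)/\iota(C_i)$. Scheerer's theorem gives the statement unless $\f c_i$ is isomorphic to $\f{so}(7)$ and is not octonionic, which we now assume.

With the notation above, write $\f s=\f a\oplus\f b$, where $\f a=\bigoplus_j\f a_j$ and $\f b$ is the complementary ideal. Put $\f a':=\f e\cap\f a$. Since $\f c$ and the $\f n_w$ generate $\f q$, for each $j$ some $\f n_w$ has a nonzero projection to $\f m_j$. The span of the spaces $\pi^{(i)}(\f n_w)$ is $C$-invariant, so it projects onto $\f m_j$. By Lemma~\ref{seven} this span lies in $\f a'$, which therefore projects onto every $\f a_j$. By Goursat's lemma, $\f a'$ is a direct sum of diagonally embedded copies of $\f{so}(8)$. Being semisimple with zero centralizer in $\f a$, it is its own normalizer in $\f a$. It is normalized by $\f c_i\subset\f e$, so it contains the $\f a$-component of $\f c_i$.

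Lift the action of $\f e$ from $C$ to $\widetilde C$. The compact semisimple algebra $\f a'+\f c_i$ commutes with the other ideals of $\f c$, so its action descends to the factor $C_i$. There it integrates to an action of a compact connected group that contains the right translations. This group preserves a Riemannian metric. By the Ochiai--Takahashi theorem, $\f a'$ acts through a homomorphism to $\f{so}(7)\oplus\f{so}(7)$, and any such homomorphism is zero. Consequently $A_i(gx)=A_i(g)$ for all $x$ in the connected subgroup with Lie algebra $\f a'$.

For $c\in C_i$, let $y(c)$ be the component of $\iota(c)$ in $P(\f b)$. The other component lies in the subgroup just mentioned, so
\[
A_i(g\,y(c))=A_i(g\,\iota(c))=A_i(g)\,c.
\]
As before, $y$ is an embedding and $P(\f b)\to P(\f b)/y(C_i)$ has a section. By the definition of $\f b$, the algebra $\f c_i$ projects to zero in every ideal $\f{so}(8)$ of $\f b$. A second application of Scheerer's theorem shows that $\f c_i$ projects isomorphically onto a simple ideal of $\f b$.
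\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}(iv)]
For each $i$, compose the projection $\f q\to\f q/\f r\cong\f s$ with the projection onto the simple ideal given by Lemma~\ref{simple}. The image of $\f c_i$ has zero centralizer there, so this homomorphism annihilates the other ideals of $\f c$. We can identify its target with $\f c_i$, or with the enlargement $\f{so}(8)$ of $\f c_i$ in $\f c^+$, in such a way that it restricts to the inclusion on $\f c_i$. The sum of these homomorphisms and of the one in Lemma~\ref{center} satisfies {\bf (H)}. The converse is part {\bf (ii)}. Finally, the property of having a compact Levi factor passes to subalgebras and quotients, and hence from $\f g$ to $\f q$.
\end{pf}

\section{Orbit types and groups that always split}\label{s:groups}

We now determine, for arbitrary Lie groups, when the isotropy hypothesis of~\cite[Theorem 4.7(v)]{lo} can be removed without knowing anything about the slice representation.

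\begin{theorem}\label{types}
Let $G$ be a Lie group and let $\f r$ be the radical of $\f g$.
\begin{description}
\item[(i)] Let $H\subset G$ be a compact subgroup. The points with isotropy group $H$ are splitting points in all proper $G$-manifolds if and only if $\f h$ has a complementary subalgebra in $\f g$.
\item[(ii)] All the points of all proper $G$-manifolds are splitting points if and only if $\f g$ contains no copy of $\f{su}(2)$ and no nonzero element of $[\f g,\f r]$ is tangent to a compact subgroup.
\end{description}
Both statements remain true if slice charts are replaced by arbitrary product charts.
\end{theorem}

\begin{pf}
{\bf (i)} If $\f g=\f l\oplus\f h$ with $\f l$ a subalgebra, the image of $\f l\cap\f g_1$ in $\f q$ satisfies {\bf (C)}. Conversely, embed $H$ in some $O(n)$, let it act on the space $W$ of $n\times n$ matrices by left multiplication, and take $M=G\times_HW$ and $m=[e,0]$. The principal isotropy group is trivial, so $\f q=\f g$ and $\f c=\f h$. Theorem~\ref{main}{\bf (iii)} gives the complementary subalgebra, and Corollary~\ref{anychart} covers arbitrary product charts.

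{\bf (ii)} By {\bf (i)}, we must decide when the Lie algebra of every compact subgroup has a complementary subalgebra.

A copy of $\f{su}(2)$ generates a compact subgroup, which contains a circle. A subalgebra complementary to that circle would meet $\f{su}(2)$ in a two dimensional subalgebra, and there is none. Next, suppose that $0\neq z\in[\f g,\f r]$ is tangent to a compact subgroup. Then $\ad z$ is nilpotent and semisimple, so $z$ is central. The closure of $\exp\R z$ is a torus with central Lie algebra. Any complementary subalgebra would contain $[\f g,\f g]$, and hence $z$, which is impossible. Both conditions are therefore necessary.

Assume now that they hold. The only real simple Lie algebra that does not contain $\f{su}(2)$ is $\f{sl}(2,\R)$, so $\f g/[\f g,\f r]\cong\f{sl}(2,\R)^k\oplus\R^l$. The Lie algebra $\f h$ of a compact subgroup is abelian and embeds in this quotient. After a conjugation, its image lies in $\f{so}(2)^k\oplus\R^l$. Select some of these $k+l$ coordinates that restrict to a basis of $\f h^*$. Replace each selected factor $\f{sl}(2,\R)$ by its upper triangular subalgebra and each selected factor $\R$ by $0$. The preimage in $\f g$ of the resulting subalgebra is complementary to $\f h$.
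\end{pf}

For example, no hypothesis on the point is needed for abelian groups, for $SE(2)$, or for $SL(2,\R)$. Some hypothesis is needed for every nonabelian compact connected group.

\section{Examples}\label{s:examples}

\begin{example}[Adjoint actions]\normalfont
Let a compact connected group $G$ act on $\f g$. At any point the slice representation is the adjoint representation of $H$, and its principal isotropy groups are maximal tori of $G$. Hence $\f g^{H_w}\subset\f h$ and $\f q=\f c$, so every point is a splitting point. This holds although $\f h$ generally has no complementary subalgebra in $\f g$.
\end{example}

\begin{example}[Collinear configurations]\normalfont
Let $SO(3)$ act diagonally on $(\R^3)^n$, $n\geq2$, and let $m\neq0$ be a configuration contained in a line through the origin. Then $H=SO(2)$, the principal isotropy group is trivial, and $\f q=\f{so}(3)$. Condition {\bf (C)} fails. By Corollary~\ref{anychart}, there is a rotation invariant equation, driven by time and one Brownian motion, that splits in no product chart at $m$.
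\end{example}

\begin{example}[Tangent bundles of spheres]\normalfont
Let $SO(n+1)$ act on $TS^n$ and let $m$ be a zero vector. Then $H=SO(n)$, $W=\R^n$, and $H_w=SO(n-1)$. The geodesic spray is $Y_{\xi,0}$, where $\xi$ is a linear isomorphism of $W$ onto $\f h^\perp$. In particular $\f q=\f{so}(n+1)$. For $n\neq1,3$ this algebra is simple, so {\bf (H)} holds only if $\f c^+\neq\f c$, that is, if $n=7$. For $n=7$ it holds with the identity map, for $n=3$ with the projection of $\f{so}(4)$ onto one of its simple ideals, and for $n=1$ trivially. Therefore \emph{$m$ is a splitting point if and only if $n=1$, $3$, or $7$}. By Corollary~\ref{anychart}, the answer is the same for arbitrary product charts. For $n=7$ condition {\bf (C)} fails, because $S^7$ is not a Lie group.

For the other values of $n$, even the equation $\delta\Gamma=Y_{\xi,0}(\Gamma)\delta X$ with one real noise splits in no slice chart at $m$. If it did, the proof of Lemma~\ref{linearize} would give a map $A$ with $\Theta_g|_{\f c}=\mathrm{id}$ and with $\Theta_g(\xi(w))w$ independent of $g$. This would be a splitting map, since $\f n_w\subset\R\xi(w)+\f c$ when $n\ge3$, and since $\Theta_g$ would be constant when $n=2$.

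By contrast, for the isometries of hyperbolic $n$-space acting on its tangent bundle, the zero vectors are splitting points for every $n$. This follows from the Iwasawa decomposition and Theorem~\ref{types}{\bf (i)}.
\end{example}

\begin{example}[Product charts that are not slice charts]\normalfont
Corollary~\ref{anychart} needs some hypothesis. Let $SO(7)$ act diagonally on $SO(7)/G_2\times\R^7$ and let $m=(eG_2,0)$. Here $H_w=SU(3)$ and $\f q=\f{so}(7)$, while $\f c^+=\f c$ is the Lie algebra of $G_2$. Condition {\bf (H)} fails, so $m$ is not a splitting point. However, the $\R^7$-component of an invariant vector field at $(eG_2,w)$, $w\ne0$, is fixed by $H_w$, and so it has the form $\lambda(|w|)w$. By invariance it has this form everywhere. All invariant operators thus split in the given product chart.
\end{example}

\end{document}
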